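\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tri}{\stackrel{+}{\longrightarrow}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newtheorem{setup}{Setup}

\begin{document}

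\title{Tilting objects and the Roos axiom in categories of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf A Grothendieck category with a generator of finite projective dimension satisfies the Roos axiom: its products have finite cohomological dimension. We show that the converse is false, and we determine exactly when it fails for the category of quasi-coherent sheaves on a noetherian scheme $X$ with support in a closed subset $Z$. This category always satisfies the Roos axiom. We prove that it has a generator of finite projective dimension if and only if it has a tilting object, and that this happens if and only if a local cohomological dimension is bounded by the depth of $X$ at each point of $Z$.

It follows that $\Qcoh(X)$ has a tilting object whenever $X$ is semi-separated, Cohen--Macaulay, or normal of dimension at most three. On the other hand, there is a normal fourfold for which it has no generator of finite projective dimension. We also compute the least flat dimension of a generator, and we characterize Cohen--Macaulay schemes by the existence of tilting objects.}
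\end{abstract}

{\bf Mathematics Subject Classification:} 18E10, 18G80, 14F08, 13D45, 13H10.

\section{Introduction}

Products in a Grothendieck category are left exact, but in geometric situations they are rarely exact. For instance, Kanda \cite{Ka1} proved that the quasi-coherent sheaves on a divisorial noetherian scheme have exact products only when the scheme is affine. Roos \cite{Ro} studied the weaker axiom AB4*-$r$, which asks that the derived functors of the product vanish in degrees greater than $r$. When it holds for some $r$, the category is said to satisfy the Roos axiom. This is enough to carry out the usual constructions with homotopy limits and resolutions of unbounded complexes (see \cite{HX} and \cite{HPSV}).

The standard reason for exactness of products is the presence of a projective generator. The converse fails, even for locally coherent categories, and its failure has received much attention recently (see \cite{Ro}, \cite{MPSV} and \cite{Ka2}). The corresponding reason for the Roos axiom is a generator of finite projective dimension, and here a converse looks more plausible. Indeed, a Grothendieck category with exact products always has a generator of projective dimension at most one (see Proposition \ref{prop.exact}). To our knowledge, the general case has remained open.

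The problem has a concrete form for schemes. Positselski \cite{Po} established the Roos axiom for $\Qcoh(X)$ when $X$ is quasi-compact and semi-separated, and also when $X$ is noetherian of finite Krull dimension. In the first case he obtained a generator of finite projective dimension, which is a flat sheaf. In the second case his proofs use other methods, and flat sheaves cannot provide such a generator: Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} showed that a quasi-compact and quasi-separated scheme has a flat generator only if it is semi-separated.

The same problem appears in tilting theory. A tilting object in a Grothendieck category, in the sense of \cite{NSZ}, gives a derived equivalence with an abelian category having a projective generator (see \cite{FMS} and \cite{PS}). Such an object can only exist when there is a generator of finite projective dimension. So we have three properties, each implying the next one: having a tilting object, having a generator of finite projective dimension, and satisfying the Roos axiom.

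In this paper we compare them for the category $\Qcoh_Z(X)$ of quasi-coherent sheaves on a noetherian scheme $X$ with support in a closed subset $Z$. No separation, resolution or dimension hypothesis is made. For $x\in Z$, let $c_Z(x)$ be the greatest integer $i$ such that
$$\HH^i(\RG_Z\,\mathbf{R}j_{*}\OO_U)_x\neq 0$$
for some affine open subscheme $j:U\hookrightarrow X$. Our main results are the following:

\medskip

- {\it (Proposition \ref{prop.Roos} and part of Theorem \ref{thm.main}) The category $\Qcoh_Z(X)$ satisfies the Roos axiom. It has a generator of finite projective dimension if and only if it has a tilting object, if and only if $c_Z(x)\leq\depth\OO_{X,x}$ for all $x\in Z$. In that case the least flat dimension of a generator is the maximum of the numbers $c_Z(x)$.}

\medskip

- {\it (Corollaries \ref{cor.Qcoh} and \ref{cor.CM}) The category $\Qcoh(X)$ has a tilting object when $X$ is semi-separated, and also when $\depth\OO_{X,x}\geq\dim\OO_{X,x}-1$ for all $x$. The scheme $X$ is Cohen--Macaulay if and only if $\Qcoh_Z(X)$ has a tilting object for every closed subset $Z$.}

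\medskip

- {\it (Examples \ref{ex.local} and \ref{ex.fourfold}) There is a locally finite Grothendieck category satisfying AB4*-$1$ in which every nonzero object has infinite projective dimension. There is a normal integral scheme $X$ of finite type over $\mathbb{C}$, of dimension four, such that $\Qcoh(X)$ has no generator of finite projective dimension.}

\medskip

Several ideas in the proofs come from module theory. We obtain the tilting object by iterating approximations, as Angeleri H\"ugel and Coelho \cite{AC} do for modules. The link between tilting and depth over a commutative noetherian ring is found in \cite{APST} and \cite{HNS}, and the use of filtrations by supports goes back to \cite{AJS}. In our situation there is no projective generator to start from. We therefore take the approximations in the derived category, using perfect complexes, and the main task is to show that the resulting complexes are sheaves.

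Section \ref{sec.prel} fixes the terminology and collects the results that we quote. In Section \ref{sec.products} we prove the Roos axiom and introduce the function $c_Z$. Section \ref{sec.obstruction} shows that the depth inequality is necessary, and Section \ref{sec.tilting} constructs the tilting object and proves Theorem \ref{thm.main}. The counterexamples are in Section \ref{sec.examples}.

\section{Preliminaries and terminology}\label{sec.prel}

Let $\G$ be a Grothendieck category. An object $G$ has \emph{projective dimension $\leq m$} when $\Ext^k_\G(G,?)=0$ for all $k>m$. These objects form a class closed under coproducts, direct summands and kernels of epimorphisms. The $k$-th derived product of a family of objects of $\G$ is the $k$-th cohomology of its product in $\D(\G)$. Hence $\G$ \emph{satisfies AB4*-$r$} exactly when all such products lie in $\D^{\leq r}(\G)$.

We write $\operatorname{Sum}(\mathcal{S})$ for the class of coproducts of objects of $\mathcal{S}$, and $\operatorname{Add}(\mathcal{S})$ for the class of their direct summands. The next definition is that of \cite[Section 6]{NSZ}, specialized to Grothendieck categories.

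\begin{defn}\label{def.tilting}
An object $T$ of $\G$ is \emph{$m$-tilting} when:
\begin{enumerate}
\item[T1] $\Ext^k_\G(T,T^{(I)})=0$ for all $k>0$ and all sets $I$;
\item[T2] $T$ has projective dimension $\leq m$;
\item[T3] There is an exact sequence $0\to G\to T^0\to\cdots\to T^m\to 0$, where $G$ is a generator of $\G$ and the $T^k$ belong to $\operatorname{Add}(T)$.
\end{enumerate}
It is \emph{tilting} when it is $m$-tilting for some $m\geq 0$.
\end{defn}

By the closure properties above, the generator in T3 has projective dimension $\leq m$.

In a triangulated category with coproducts, the \emph{Milnor colimit} of a sequence $Q_0\to Q_1\to\cdots$ is the cone of the morphism $1-\mathrm{shift}:\coprod Q_s\to\coprod Q_s$. A cohomological functor with values in a Grothendieck category which preserves coproducts takes Milnor colimits to direct limits.

The following result is due to Aihara--Iyama \cite[Theorem 4.3]{AI} and Pauksztello \cite{Pa}. We recall the proof because we need the form of the object $Q$.

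\begin{lem}\label{lem.approx}
Let $\mathcal{S}$ be a set of compact objects in a triangulated category with coproducts, and let $\mathcal{S}^\perp$ consist of the objects $N$ with $\Hom(S,N)=0$ for all $S\in\mathcal{S}$. Each object $M$ fits in a triangle $Q\lra M\lra N\tri$ such that:
\begin{enumerate}
\item $N\in\mathcal{S}^\perp$;
\item $Q$ is the Milnor colimit of a sequence $0=Q_0\to Q_1\to\cdots$ whose successive cones are in $\operatorname{Sum}(\mathcal{S})$;
\item $\Hom(Q,?)$ vanishes on $\mathcal{S}^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N_0=M$. Given $N_s$, let $S_s\to N_s$ be the coproduct of all morphisms from objects of $\mathcal{S}$ to $N_s$, and let $N_{s+1}$ be its cone. The octahedral axiom gives a direct system of triangles $Q_s\to M\to N_s\to Q_s[1]$ in which $Q_s\to Q_{s+1}$ has cone $S_s$. Let $Q$ be the Milnor colimit, choose $f:Q\to M$ compatible with the maps $Q_s\to M$, and let $N$ be the cone of $f$.

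Let $S\in\mathcal{S}$. Since $\Hom(S,N_s)\to\Hom(S,N_{s+1})$ is zero for all $s$, passing to the direct limit shows that $\Hom(S,f)$ is surjective and $\Hom(S,f[1])$ is injective. This gives assertion 1.

If $N'\in\mathcal{S}^\perp$, then $\Hom(Q_s,N')=0$ for all $s$, and the maps $\Hom(Q_{s+1}[1],N')\to\Hom(Q_s[1],N')$ are surjective. Hence $1-\mathrm{shift}$ is surjective on $\prod\Hom(Q_s[1],N')$, and assertion 3 follows.
\end{proof}

\begin{setup}\label{setup}
From now on $X$ is a noetherian scheme, $Z\subseteq X$ is a nonempty closed subset, and $\Qcoh_Z(X)$ is the Grothendieck category of quasi-coherent sheaves which vanish on $X\setminus Z$.
\end{setup}

We identify $\D(\Qcoh(X))$ with the derived category $\D_{qc}(X)$ of complexes of $\OO_X$-modules with quasi-coherent cohomology (see \cite[Tag 09T4]{St}). The symbols $\D^{\leq a}$ and $\D^{\geq a}$ refer to its canonical t-structure, and $\HH^i$ denotes the $i$-th cohomology sheaf. We write $\D_Z$ for the subcategory of complexes with cohomology supported in $Z$. The inclusion of an open subscheme $W$ is denoted by $j_W$. The \emph{flat dimension} of a sheaf is the supremum of the flat dimensions of its stalks.

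We shall use the following standard facts.

\begin{enumerate}
\item[(a)] For a morphism $f$ of noetherian schemes, $\mathbf{R}f_*$ has finite cohomological amplitude on $\D_{qc}$, preserves coproducts and satisfies the projection formula (see \cite[Section 3.9]{Li}). In particular, we can fix $d\geq 0$ such that $H^k(X,M)=0$ for all $M\in\D^{\leq 0}$ and all $k>d$.

\item[(b)] Injective quasi-coherent sheaves on a noetherian scheme are flasque (see \cite[Section II.7]{Ha}).

\item[(c)] The inclusion $\D_Z\hookrightarrow\D_{qc}(X)$ has a right adjoint $\RG_Z$. It has finite amplitude, and $\RG_ZM\cong\RG_Z\OO_X\Lo M$. This follows from (a) and the triangle $\RG_ZM\to M\to\mathbf{R}j_{W*}j_W^*M\tri$, where $W=X\setminus Z$.

\item[(d)] If $P$ is a perfect complex and $P^\vee=\mathbf{R}\mathcal{H}om(P,\OO_X)$, then $\Hom(P,M[k])\cong H^k(X,P^\vee\Lo M)$. So $P$ is compact, and $\Hom(P,?)$ vanishes on $\D^{\leq -r}$ for $r\gg 0$.

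\item[(e)] If $F$ is a coherent sheaf supported in a closed subset $Y$ and $r$ is an integer, there is a perfect complex $P$ supported in $Y$ with a morphism $P\to F$ whose cone is in $\D^{\leq -r}$. This is the approximation theorem of Lipman and Neeman \cite{LN}, in the version with supports of \cite[Tag 08ES]{St}.

\item[(f)] If $U$ is the complement of the closed subscheme defined by an ideal $\mathcal{I}$, then $\varinjlim_s\Hom(\mathcal{I}^s,F)\cong\Gamma(U,F)$, naturally in $F\in\Qcoh(X)$. This is Deligne's formula (see the appendix of \cite{Ha}).
\end{enumerate}

We also need two results of commutative algebra. If $(R,\m)$ is a noetherian local ring, then $H^i_I(R)=0$ for every ideal $I$ and every $i>\dim R$, and the least and greatest $i$ with $H^i_\m(R)\neq 0$ are $\depth R$ and $\dim R$ (see \cite[Chapter 6]{BS}). If $M$ is a finitely generated module over a noetherian ring $R$ and $\depth R_\mathfrak{p}\geq i$ for all $\mathfrak{p}$ in its support, then $\Ext^q_R(M,R)=0$ for $q<i$ (see \cite[Proposition 1.2.10]{BH}).

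\section{Products and local cohomological dimension}\label{sec.products}

The first lemma is well known. It allows us to compute extensions and derived products of $\Qcoh_Z(X)$ in $\D_Z$.

\begin{lem}\label{lem.equiv}
The canonical functor $\D(\Qcoh_Z(X))\lra\D_Z$ is an equivalence.
\end{lem}

\begin{proof}
The inclusion $\Qcoh_Z(X)\hookrightarrow\Qcoh(X)$ is exact and has the right adjoint $\Gamma_Z$. Let $E$ be a homotopically injective complex of injective quasi-coherent sheaves which lies in $\D_Z$, and put $W=X\setminus Z$. By (b), we have an exact sequence $0\to\Gamma_ZE\to E\to j_{W*}j_W^*E\to 0$. Its last term is acyclic, because $j_W^*E$ is an acyclic complex of flasque sheaves and $j_{W*}$ has finite cohomological dimension. Thus $\Gamma_ZE\to E$ is a quasi-isomorphism. It follows that the unit of the derived adjunction is invertible, and so is its counit on $\D_Z$.
\end{proof}

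For $Z=X$ of finite Krull dimension, the following result is in \cite{Po}.

\begin{prop}\label{prop.Roos}
The category $\Qcoh_Z(X)$ satisfies AB4*-$r$ for some $r$. When $X$ is affine, one can take $r$ to be the cohomological dimension of $\Gamma_Z$.
\end{prop}

\begin{proof}
Call an open subset $W\subseteq X$ \emph{good} if there is an integer $b$ such that the product $\prod_\lambda\mathbf{R}j_{W*}F_\lambda$, taken in $\D_{qc}(X)$, lies in $\D^{\leq b}$ for every family $(F_\lambda)$ in $\Qcoh(W)$. The functor $\mathbf{R}j_{W*}$ has finite amplitude, and it preserves products because it is a right adjoint. Since products of modules are exact, affine open subsets are good.

If $W_1$, $W_2$ and $W_1\cap W_2$ are good, then so is $W_1\cup W_2$, as one sees by taking a product of Mayer--Vietoris triangles. By induction on the size of an affine cover, all separated open subsets are good. Open subsets of affine schemes are separated, so the same induction now shows that $X$ is good.

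A product in $\D_Z$ is obtained by applying $\RG_Z$ to the product in $\D_{qc}(X)$. Both assertions then follow from (c) and Lemma \ref{lem.equiv}.
\end{proof}

\begin{defn}\label{def.c}
For an affine open subset $U\subseteq X$, put $C_U=\RG_Z\,\mathbf{R}j_{U*}\OO_U$. For $x\in Z$, put
$$c_Z(x)=\sup\{i\ :\ \HH^i(C_U)_x\neq 0\text{ for some affine open }U\subseteq X\}.$$
\end{defn}

Note that $U$ need not contain $x$. These stalks have an explicit description. Let $R=\OO_{X,x}$, and let $I$ and $J$ be the stalks at $x$ of ideals defining $X\setminus U$ and $Z$, respectively. Then there is a triangle
\begin{equation}\label{eq.stalk}
\RG_{I+J}R\lra\RG_JR\lra (C_U)_x\tri .
\end{equation}

\begin{lem}\label{lem.CU}
The following assertions hold:
\begin{enumerate}
\item There is an integer $b$ such that $C_U\in\D^{\geq 0}\cap\D^{\leq b}$ for all affine open subsets $U$.
\item Each $\HH^i(C_U)$ is the union of an ascending sequence of coherent subsheaves.
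\item For all $N\in\D_Z$ and $k\in\mathbb{Z}$, one has $H^k(X,C_U\Lo N)\cong\Gamma(U,\HH^k(N))$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a finite affine open cover $V_1,\dots,V_t$ of $X$.

1) We have
$$\Gamma(V_l,\mathbf{R}^ij_{U*}\OO_U)=H^i(U\cap V_l,\OO_X)=\Gamma(U,\mathbf{R}^ij_{V_l*}\OO_{V_l}).$$
This vanishes beyond a bound which does not depend on $U$. Now apply (c).

2) On $V_l$, the complex $C_U$ is a tensor product of two \v{C}ech complexes, so its cohomology modules are countably generated. A quasi-coherent sheaf on $X$ is the directed union of its coherent subsheaves. For $\HH^i(C_U)$, countably many of them are therefore enough.

3) By (c) and the projection formula, we have
$$C_U\Lo N\cong\mathbf{R}j_{U*}\OO_U\Lo\RG_ZN\cong\mathbf{R}j_{U*}j_U^*N.$$
The assertion follows because $U$ is affine.
\end{proof}

\section{The depth obstruction}\label{sec.obstruction}

In this section we show that a generator of $\Qcoh_Z(X)$ must have nonzero $\Tor$ in every degree where some $C_U$ has cohomology. We start with a local lemma, whose second assertion is part of the Auslander--Buchsbaum formula for arbitrary modules (see \cite{Fo}).

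\begin{lem}\label{lem.local}
Let $(R,\m,k)$ be a noetherian local ring with completion $\widehat{R}$, and let $M$ be an $R$-module. The following assertions hold:
\begin{enumerate}
\item If $\Tor_i^R(M,k)=0$, then $\Tor_i^R(M,?)$ vanishes on all $\m$-torsion modules and $\Ext^i_R(M,\widehat{R})=0$.
\item If $\Tor_i^R(M,k)=0$ for $i\gg 0$, then this holds for all $i>\depth R$.
\end{enumerate}
\end{lem}

\begin{proof}
1) An $\m$-torsion module is a directed union of modules of finite length, which gives the first claim. If $E$ is the injective envelope of $k$, then $\widehat{R}\cong\Hom_R(E,E)$, and so $\Ext^i_R(M,\widehat{R})\cong\Hom_R(\Tor_i^R(M,E),E)=0$.

2) We may assume that there is a greatest $s$ with $\Tor_s^R(M,k)\neq 0$. By assertion 1, the functor $\Tor_s^R(M,?)$ is left exact on $\m$-torsion modules. It is then nonzero on each nonzero such module, since the latter contains a copy of $k$.

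The complex $\RG_\m R$ has bounded $\m$-torsion cohomology, starting in degree $e=\depth R$. Therefore
$$H^{e-s}(M\Lo_R\RG_\m R)\cong\Tor_s^R(M,H^e_\m(R))\neq 0.$$
But $M\Lo_R\RG_\m R\cong\RG_\m M$ has no cohomology in negative degrees. Hence $s\leq e$.
\end{proof}

\begin{lem}\label{lem.pd}
Let $G$ have projective dimension $\leq m$ in $\Qcoh_Z(X)$. Then $\Tor_i^{\OO_{X,x}}(G_x,k(x))=0$ for all $x\in Z$ and all $i>m$.
\end{lem}

\begin{proof}
The morphism $\iota:\Spec k(x)\to X$ is affine, so $\mathbf{R}\iota_*k(x)$ is a sheaf, and it is supported in $Z$. Lemma \ref{lem.equiv} and adjunction identify $\Ext^i(G,\iota_*k(x))$ with the $k(x)$-dual of the $\Tor$ in the statement.
\end{proof}

\begin{prop}\label{prop.obstruction}
Let $G$ be a generator of $\Qcoh_Z(X)$, let $x\in Z$ and let $i\geq 0$. If $\Tor_i^{\OO_{X,x}}(G_x,k(x))=0$, then $\HH^i(C_U)_x=0$ for every affine open subset $U$.
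\end{prop}

\begin{proof}
Let $\mathcal{I}$ and $\mathcal{J}$ be ideals defining $X\setminus U$ and $Z$. The sheaves $M_s=\mathcal{I}^s/\mathcal{J}^s\mathcal{I}^s$ form an inverse system in $\Qcoh_Z(X)$. For $F\in\Qcoh(X)$, cofinality and (f) give natural isomorphisms
\begin{equation}\label{eq.pro}
\varinjlim_s\Hom(M_s,F)\cong\varinjlim_s\varinjlim_t\Hom(\mathcal{I}^s/\mathcal{J}^t\mathcal{I}^s,F)\cong\Gamma(U,\Gamma_ZF).
\end{equation}
Since $U$ is affine, this functor is exact on $\Qcoh_Z(X)$. Apply it to an epimorphism $G^{(\Lambda)}\to M_s$, and lift the class of the identity of $M_s$. We find $s'\geq s$ such that the transition morphism $M_{s'}\to M_s$ factors through $G^{(\Lambda)}$.

Put $R=\OO_{X,x}$. By Lemma \ref{lem.local}(1), we have $\Ext^i_R(G_x^{(\Lambda)},\widehat{R})=0$. Taking stalks in the factorizations just found, we get
$$\varinjlim_s\Ext^i_R((M_s)_x,\widehat{R})=0.$$

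We now compute this limit in another way. Let $U_x$ be the preimage of $U$ in $\Spec R$, and put $J=\mathcal{J}_x$. Formula \eqref{eq.pro} does not require $U$ to be affine, so we can use it on $\Spec R$, for the terms of an injective resolution $E$ of $\widehat{R}$. It identifies the limit with the $i$-th cohomology of $\Gamma(U_x,\Gamma_JE)$. The terms of $\Gamma_JE$ are injective modules, so the associated sheaves are flasque. This complex therefore computes $\RG(U_x,\RG_J\widehat{R})$. By the description of both derived functors in terms of \v{C}ech complexes, the latter is $(C_U)_x\otimes_R\widehat{R}$.

We conclude that $\HH^i(C_U)_x\otimes_R\widehat{R}=0$, and the result follows by faithful flatness.
\end{proof}

\section{Tilting objects from perfect complexes}\label{sec.tilting}

We turn to the construction of tilting objects. Fix $n\geq 0$, and let $\mathcal{S}_n$ be a set of representatives of the perfect complexes $P\in\D_Z$ such that
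$$P\in\D^{\geq 0}\qquad\text{and}\qquad P^\vee\in\D^{\leq n}.$$
We consider the class
$$\mathcal{B}_n=\{N\in\D_Z\ :\ \Hom(P,N[k])=0\text{ for all }P\in\mathcal{S}_n\text{ and all }k>0\}.$$
Up to isomorphism, $\mathcal{S}_n$ is closed under $[-1]$. Hence $\mathcal{S}_n^\perp=\mathcal{B}_n[1]$ in $\D_Z$.

\begin{lem}\label{lem.B}
The class $\mathcal{B}_n$ is closed under coproducts, extensions and $[1]$. It contains $\D_Z\cap\D^{\leq -n-d}$.
\end{lem}

\begin{proof}
The closure properties are clear, since the objects of $\mathcal{S}_n$ are compact. If $N\in\D^{\leq -n-d}$ and $P\in\mathcal{S}_n$, then $P^\vee\Lo N\in\D^{\leq -d}$. So $H^k(X,P^\vee\Lo N)=0$ for all $k>0$.
\end{proof}

The next lemma is where depth enters the construction.

\begin{lem}\label{lem.vanishing}
Let $0\leq i\leq n$, and let $F$ be a coherent sheaf in $\Qcoh_Z(X)$ such that $\depth\OO_{X,x}\geq i$ for all $x$ in its support. Then $H^k(X,F[-i]\Lo N)=0$ for all $N\in\mathcal{B}_n$ and all $k>0$.
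\end{lem}

\begin{proof}
Let $Y$ be the support of $F$. We first write $F$ as a Milnor colimit of perfect complexes $P_s\in\D^{\leq 0}$ supported in $Y$. By (e), choose $P_0\to F$ with cone in $\D^{\leq -1}$. Given $P_s\to F$, take $r>s+1$ such that $\Hom(P_s,?)$ vanishes on $\D^{\leq -r}$, and choose $P_{s+1}\to F$ with cone in $\D^{\leq -r}$. Then $P_s\to F$ factors through $P_{s+1}$. A morphism from the Milnor colimit to $F$ which is compatible with these maps is an isomorphism on cohomology.

We claim that $(P_s[-i])^\vee$ is isomorphic to an object of $\mathcal{S}_n$. It is perfect and supported in $Z$, and its dual lies in $\D^{\leq i}\subseteq\D^{\leq n}$. Moreover, $P_s[-i]$ is a finite extension of complexes $H[-p]$, where $p\leq i$ and $H$ is coherent and supported in $Y$. The depth hypothesis gives $\mathcal{E}xt^q(H,\OO_X)=0$ for $q<i$. So the dual of $H[-p]$ lies in $\D^{\geq i-p}\subseteq\D^{\geq 0}$, which proves the claim.

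For $k>0$ we now obtain
$$H^k(X,F[-i]\Lo N)\cong\varinjlim_s\Hom((P_s[-i])^\vee,N[k])=0.\qedhere$$
\end{proof}

\begin{prop}\label{prop.construction}
Suppose that $X$ has an affine open cover $\mathcal{U}$ such that
$$\HH^i(C_U)_x=0\quad\text{for all }U\in\mathcal{U},\ x\in Z\text{ and }i>\min(n,\depth\OO_{X,x}).$$
Then $\Qcoh_Z(X)$ has an $(n+d)$-tilting object and a generator, both of flat dimension $\leq n$.
\end{prop}

\begin{proof}
We proceed in three steps.

\medskip

{\it Step a): We have $\mathcal{B}_n\subseteq\D^{\leq 0}$.}

Fix $N\in\mathcal{B}_n$. Let $\mathcal{Y}$ be the class of complexes $M\in\D_Z$ such that $H^k(X,M\Lo N)=0$ for all $k>0$. It is closed under extensions and Milnor colimits.

Let $U\in\mathcal{U}$, and let $F$ be a nonzero coherent subsheaf of $\HH^i(C_U)$. By hypothesis, $i\leq n$ and $\depth\OO_{X,x}\geq i$ on the support of $F$. Hence $F[-i]\in\mathcal{Y}$, by Lemma \ref{lem.vanishing}. Lemma \ref{lem.CU}(2) then gives $\HH^i(C_U)[-i]\in\mathcal{Y}$. Since $C_U$ is bounded, it follows that $C_U\in\mathcal{Y}$. By Lemma \ref{lem.CU}(3), this says that $\HH^k(N)$ vanishes on $U$ for all $k>0$. As $\mathcal{U}$ covers $X$, we get $N\in\D^{\leq 0}$.

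\medskip

{\it Step b): Approximations of sheaves are sheaves.}

Let $\mathcal{A}$ be the class of objects $Q\in\D_Z$ with the following three properties:
\begin{enumerate}
\item[i)] $Q\in\D^{\geq 0}$;
\item[ii)] $Q\Lo F\in\D^{\geq -n}$ for all $F\in\Qcoh(X)$;
\item[iii)] $\Hom(Q,?)$ vanishes on $\mathcal{B}_n[1]$.
\end{enumerate}
This class is closed under extensions. The objects of $\mathcal{S}_n$ satisfy i). They also satisfy ii), because their stalks are represented by bounded complexes of free modules in degrees $\geq -n$. These two properties pass to coproducts, extensions and Milnor colimits. Thus Lemma \ref{lem.approx}, applied in $\D_Z$, gives for each $M\in\D_Z$ a triangle
$$Q\lra M\lra B[1]\tri,\qquad\text{with }Q\in\mathcal{A}\text{ and }B\in\mathcal{B}_n.$$

Let $F\in\Qcoh_Z(X)$. Taking $M=F$ and $M=F[1]$, and rotating, we get triangles
$$B\lra Q\lra F\tri\qquad\text{and}\qquad F\lra B'\lra Q'\tri,$$
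where $Q,Q'\in\mathcal{A}\subseteq\D^{\geq 0}$ and $B,B'\in\mathcal{B}_n\subseteq\D^{\leq 0}$. Their long exact cohomology sequences show that $Q,Q'\in\D^{\leq 0}$ and $B,B'\in\D^{\geq 0}$. So all four objects are sheaves, and we have exact sequences in $\Qcoh_Z(X)$:
\begin{equation}\label{eq.seq}
0\to B\to Q\to F\to 0\qquad\text{and}\qquad 0\to F\to B'\to Q'\to 0.
\end{equation}

\medskip

{\it Step c): The tilting object.}

Put $m=n+d$. A sheaf in $\mathcal{A}$ has flat dimension $\leq n$, by ii). It also has projective dimension $\leq m$ in $\Qcoh_Z(X)$, by iii) and Lemma \ref{lem.equiv}. Indeed, Lemma \ref{lem.B} gives $F[k]\in\mathcal{B}_n[1]$ for all $F\in\Qcoh_Z(X)$ and all $k>m$.

The first sequence in \eqref{eq.seq}, applied to any generator, yields a generator $G$ which belongs to $\mathcal{A}$. Starting with $G^0=G$ and using the second one, we construct exact sequences
$$0\lra G^k\lra T^k\lra G^{k+1}\lra 0\qquad(0\leq k<m),$$
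with $T^k\in\mathcal{B}_n$ and $G^{k+1}\in\mathcal{A}$. Each $T^k$ is also in $\mathcal{A}$, since it is an extension of objects of that class.

In $\D_Z$, the sheaf $T^m:=G^m$ is an iterated extension of
$$T^{m-1},\ T^{m-2}[1],\ \dots,\ T^0[m-1],\ G[m].$$
All these objects are in $\mathcal{B}_n$, by Lemma \ref{lem.B}, and hence so is $T^m$. Therefore the sheaf $T=\bigoplus_{k=0}^mT^k$ lies in $\mathcal{A}\cap\mathcal{B}_n$.

Conditions T2 and T3 are now clear. For each set $I$ and each $k>0$, we have $T^{(I)}[k]\in\mathcal{B}_n[1]$, so T1 follows from iii).
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{thm.main}
Let $X$ be a noetherian scheme and let $Z\subseteq X$ be a nonempty closed subset. The following assertions are equivalent:
\begin{enumerate}
\item $\Qcoh_Z(X)$ has a tilting object.
\item $\Qcoh_Z(X)$ has a generator of finite projective dimension.
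\item $\Qcoh_Z(X)$ has a generator each of whose stalks has finite flat dimension.
\item $c_Z(x)\leq\depth\OO_{X,x}$ for all $x\in Z$.
\item There is an affine open cover $\mathcal{U}$ of $X$ such that $\HH^i(C_U)_x=0$ for all $U\in\mathcal{U}$, all $x\in Z$ and all $i>\depth\OO_{X,x}$.
\end{enumerate}
When they hold, the least flat dimension of a generator of $\Qcoh_Z(X)$ is $n=\max_{x\in Z}c_Z(x)$, and there is an $(n+d)$-tilting object of flat dimension $\leq n$.
\end{thm}

\begin{proof}
$1)\Longrightarrow 2)$ was observed after Definition \ref{def.tilting}.

$2)\Longrightarrow 4)$ and $3)\Longrightarrow 4)$ Let $G$ be the given generator and let $x\in Z$. In both cases we have $\Tor_i^{\OO_{X,x}}(G_x,k(x))=0$ for $i\gg 0$, by Lemma \ref{lem.pd} in the first one. By Lemma \ref{lem.local}(2), this vanishing holds for all $i>\depth\OO_{X,x}$. Now apply Proposition \ref{prop.obstruction}.

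$4)\Longrightarrow 5)$ is clear.

$5)\Longrightarrow 1)$ and $5)\Longrightarrow 3)$ Apply Proposition \ref{prop.construction}, taking for $n$ the bound of Lemma \ref{lem.CU}(1).

For the last statement, the maximum exists by Lemma \ref{lem.CU}(1). Proposition \ref{prop.obstruction} shows that it is a lower bound for the flat dimension of any generator. Under assertion 4, Proposition \ref{prop.construction} applies with this value of $n$.
\end{proof}

\begin{rem}
By the results of \cite[Section 6]{NSZ}, the sheaf $T$ just constructed is a tilting object of $\D_Z$. The heart of its t-structure has $T$ as a projective generator, and it is derived equivalent to $\Qcoh_Z(X)$ (see \cite{FMS} and \cite{PS}).
\end{rem}

The first assertion of the next corollary strengthens, for noetherian schemes, Positselski's theorem on flat generators of finite projective dimension.

\begin{cor}\label{cor.Qcoh}
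Let $X$ be a noetherian scheme. The following assertions hold:
\begin{enumerate}
\item If $X$ is semi-separated, then $\Qcoh(X)$ has a flat $d$-tilting object.
\item If $\depth\OO_{X,x}\geq\dim\OO_{X,x}-1$ for all $x$, then $\Qcoh(X)$ has a tilting object. This applies to all reduced schemes of dimension $\leq 2$ and to all normal schemes of dimension $\leq 3$.
\end{enumerate}
\end{cor}

\begin{proof}
1) The morphism $j_U$ is affine for each affine open subset $U$, so $c_X(x)=0$ for all $x$.

2) Taking $J=0$ in \eqref{eq.stalk}, we get $\HH^i(C_U)_x\cong H_I^{i+1}(\OO_{X,x})$ for $i\geq 1$. Hence $c_X(x)\leq\max(0,\dim\OO_{X,x}-1)$, and the theorem applies. For the last sentence, use Serre's conditions $(S_1)$ and $(S_2)$.
\end{proof}

\begin{cor}\label{cor.CM}
A noetherian scheme $X$ is Cohen--Macaulay if and only if $\Qcoh_Z(X)$ has a tilting object for every nonempty closed subset $Z$. A noetherian local ring $(R,\m)$ is Cohen--Macaulay if and only if the category of $\m$-torsion modules has a generator of finite projective dimension.
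\end{cor}

\begin{proof}
By \eqref{eq.stalk}, we always have $c_Z(x)\leq\dim\OO_{X,x}$. Equality holds when $Z$ is the closure of $x$, as one sees by taking $U$ to be a neighbourhood of $x$. Both statements now follow from Theorem \ref{thm.main}.
\end{proof}

\section{The Roos axiom without generators of finite projective dimension}\label{sec.examples}

We first show that a counterexample cannot have exact products. This is a short consequence of a theorem of Roos.

\begin{prop}\label{prop.exact}
A Grothendieck category with exact products has a generator of projective dimension $\leq 1$.
\end{prop}

\begin{proof}
By \cite[Section 1]{Ro}, each object $A$ has a \emph{projective effacement}, that is, an epimorphism $e:B\to A$ which factors through every epimorphism onto $A$. Such an $e$ induces the zero map on $\Ext^1(?,F)$ for all $F$. By dimension shifting, the same holds for $\Ext^k(?,F)$ with $k\geq 1$.

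Let $A$ be a generator, and let $e:B\to A$ and $e':B'\to B$ be projective effacements. Then $e=ee'g$ for some $g:B\to B'$. The endomorphism $h=e'g$ of $B$ satisfies $eh=e$, and it acts as zero on $\Ext^k(B,F)$ for $k\geq 1$. So the direct limit $G$ of $B\stackrel{h}{\to}B\stackrel{h}{\to}\cdots$ maps onto $A$, and it is a generator. In the exact sequence
$$0\lra B^{(\mathbb{N})}\lra B^{(\mathbb{N})}\lra G\lra 0,$$
the first map induces the identity on $\Ext^k(?,F)$ for all $k\geq 1$. Therefore $\Ext^k(G,F)=0$ for $k\geq 2$.
\end{proof}

The conclusion already fails for the next axiom.

\begin{ex}\label{ex.local}
Let $k$ be a field and let $R=k[[a,b]]/(a^2,ab)$, with maximal ideal $\m$. The category of $\m$-torsion $R$-modules is locally finite and satisfies AB4*-$1$, but all its nonzero objects have infinite projective dimension.
\end{ex}

\begin{proof}
This category is $\Qcoh_Z(\Spec R)$ for $Z=\{\m\}$, and it is generated by the modules $R/\m^s$, which have finite length. The ring $R$ has dimension one and depth zero. In particular, AB4*-$1$ holds by Proposition \ref{prop.Roos}.

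Let $G$ be an object of finite projective dimension. By Lemmas \ref{lem.pd} and \ref{lem.local}, we have $\Tor_i^R(G,L)=0$ for all $i>0$ and all $\m$-torsion modules $L$. The nonzero torsion module $H^1_\m(R)$ contains $k$, so $G\otimes_Rk$ embeds in $G\otimes_RH^1_\m(R)\cong H^1_\m(G)=0$. It follows that $G\Lo_RL=0$ for all $\m$-torsion modules $L$. Hence $G\cong G\Lo_R\RG_\m R=0$.
\end{proof}

There are also counterexamples with no support condition. The next one shows that the bounds on depth and on the dimension of a normal scheme in Corollary \ref{cor.Qcoh}(2) are sharp.

\begin{ex}\label{ex.fourfold}
Let $Y$ be an affine noetherian scheme and let $y$ be a closed point with $e=\dim\OO_{Y,y}\geq 2$. Let $X$ be obtained by gluing two copies of $Y$ along $Y\setminus\{y\}$. The following assertions hold:
\begin{enumerate}
\item $\Qcoh(X)$ has a generator of finite projective dimension if and only if $\depth\OO_{Y,y}\geq e-1$.
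\item Let $Y$ be the spectrum of the section ring $\bigoplus_{s\geq 0}H^0(A,L^{\otimes s})$ of a very ample line bundle $L$ on a complex abelian threefold $A$, and let $y$ be its vertex. Then $X$ is a normal integral fourfold of finite type over $\mathbb{C}$. The category $\Qcoh(X)$ satisfies the Roos axiom, but it has no tilting object and no generator of finite projective or flat dimension.
\end{enumerate}
\end{ex}

\begin{proof}
1) Let $U_1$ and $U_2$ be the two copies of $Y$, and let $y_1$ and $y_2$ be the copies of $y$. For $i\geq 1$, the sheaf $\HH^i(C_{U_1})$ is concentrated at $y_2$, where its stalk is $H^{i+1}_{\m_y}(\OO_{Y,y})$. The greatest $i$ for which this is nonzero is $e-1$. The situation for $U_2$ is symmetric, so the result follows from Theorem \ref{thm.main}.

2) The section ring is a finitely generated normal domain of dimension four. Its second local cohomology at the vertex is $\bigoplus_{s\in\mathbb{Z}}H^1(A,L^{\otimes s})$, which contains $H^1(A,\OO_A)\neq 0$. Thus $\depth\OO_{Y,y}=2<e-1$. Now apply assertion 1, Theorem \ref{thm.main} and Proposition \ref{prop.Roos}.
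\end{proof}

Our proof of the implication $2)\Longrightarrow 1)$ of Theorem \ref{thm.main} passes through local cohomology, although both assertions are purely categorical. We do not know the answer to the following.

\begin{ques}
Does every locally noetherian Grothendieck category with a generator of finite projective dimension have a tilting object?
\end{ques}

\end{document}
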